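\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sh}{\operatorname{Sh}}

\begin{document}

\title[Stable line bundles and the N\'eron model]{A direct proof that stable line bundles form the N\'eron model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{N\'eron model, compactified Jacobian, quasi-stable line bundle}

\begin{abstract}
Kass proved that, for a family of reduced curves with regular total space, the line bundles in a fine Esteves or Simpson compactified Jacobian form the N\'eron model. We prove this by checking the N\'eron mapping property straight from the stability inequalities. We also give a short proof of his axiomatic version, which allows non-reduced fibers and a locally factorial total space.
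\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X\to B$ be a family of curves over a Dedekind scheme with generic point $\eta$. The Jacobian of $X_\eta$ has two well-known kinds of extension over $B$. The N\'eron model \cite{Ner} is characterized by a mapping property: for $T$ smooth over $B$, every morphism from $T_\eta$ to the Jacobian extends uniquely to $T$. The compactified Jacobians of Esteves \cite{Est} and Simpson \cite{Sim} are moduli spaces of sheaves on the fibers, singled out by numerical inequalities. Kass \cite{Kas} showed how the first sits inside the second. The purpose of this paper is to give a simpler proof.

\subsection{Main Result}
The following is \cite[Thm.~A]{Kas} (Theorem~1 in the journal version).

\begin{theoremalpha}\label{Thm: A}
Let $X\to B$ be a family of curves over a Dedekind scheme, with regular total space and geometrically reduced fibers. Let $\bar J$ be either
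\begin{itemize}
\item an Esteves compactified Jacobian, or
\item the degree $0$ Simpson compactified Jacobian for a polarization under which semi-stable line bundles of degree $0$ are stable.
\end{itemize}
Then the locus $J\subset\bar J$ of line bundles is the N\'eron model of the Jacobian of $X_\eta$.
\end{theoremalpha}

The singularities of the fibers are arbitrary, and the residue fields of $B$ may be imperfect. Kass deduces Theorem~\ref{Thm: A} from a statement about abstract moduli functors \cite[Thm.~3.9]{Kas}. Our proof does not pass through that statement, but we prove it too, in full, as Theorem~\ref{Thm: Axiomatic}.

\subsection{Past Results}
For nodal curves, results of this kind are due to Oda and Seshadri \cite{OS}, Caporaso \cite{Cap}, Busonero (see \cite{MV}), and Melo and Viviani \cite{MV}. They match the permitted multi-degrees with the components of the N\'eron model. Later work treats curves with planar singularities \cite{MRV} and more general stability conditions on nodal curves \cite{PT,Viv}. There are related theorems for minimal models of abelian varieties \cite{HN,Kol}.

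The proofs of Theorem~\ref{Thm: A} and of its special cases that we know all compare $J$ with a group scheme constructed beforehand. Kass uses Raynaud's maximal separated quotient of the Picard functor \cite{Ray}. He embeds $J$ in it by Zariski's Main Theorem, extends sections using the properness of $\bar J$ and a lemma on limits of line bundles, applies the weak N\'eron criterion \cite[7.1/1]{BLR}, and reaches the inseparable points by translation.

Our proof of Theorem~\ref{Thm: A} uses none of these steps, nor the existence of N\'eron models. Locally, a morphism $T_\eta\to J_\eta$ is a line bundle on the generic fiber of $X\times_BT$. It extends because $X\times_BT$ is regular. Twisting by a vertical divisor, chosen to minimize a quadratic function, makes it stable over one point of the special fiber of $T$. It is then stable over the whole connected component of that point, because Euler characteristics are locally constant. This is the required extension.

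The ingredients have precedents. Extending line bundles over $X\times_BT$ is part of the standard proof of Raynaud's theorem \cite[\S9.5]{BLR}, and twisting by vertical divisors is familiar from the construction of Abel maps \cite{CE}. The existence of a stable twist is a case of the valuative criterion, which Esteves proves by Langton's method. Our proof of it takes the quadratic form from the Voronoi decompositions of \cite{OS}; compare also the energy minimization in \cite{BS}. Our contribution is to combine these into a direct verification of the mapping property. The tangent space argument in Section~\ref{Sec: Axiomatic} is a variant of N\'eron's use of invariant differentials; compare \cite[\S4.3]{BLR} and \cite[Prop.~5.1.8]{HN}.

\subsection{Organization}
Section~\ref{Sec: Review} recalls the definition of $J$. Section~\ref{Sec: Main} contains the entire proof of Theorem~\ref{Thm: A}. Section~\ref{Sec: Axiomatic} proves the axiomatic version and can be read independently.

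\section*{Conventions}

\begin{convention}
A \emph{family of curves} is a proper flat morphism $X\to B$ whose fibers are geometrically connected of pure dimension $1$, with $X_\eta$ geometrically irreducible. We write $X_T=X\times_BT$. The Picard functor $P$ is the \'etale sheafification of $T\mapsto\operatorname{Pic}(X_T)$, and $P^d\subset P$ is its part of fiberwise total degree $d$.
\end{convention}

\begin{convention}\label{Conv: Neron}
A smooth, separated $B$-scheme or algebraic space $N$ of finite type is a \emph{N\'eron model} of $N_\eta$ if, for every smooth $B$-scheme $T$, every morphism $T_\eta\to N_\eta$ over $\eta$ extends uniquely to a $B$-morphism $T\to N$. Uniqueness is automatic, since a morphism from a flat $B$-scheme to a separated $B$-space is determined by its generic fiber. By \'etale descent the property also holds for smooth algebraic spaces $T$, so it determines $N$ up to unique isomorphism.
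\end{convention}

\begin{convention}\label{Conv: Sections}
We write $S=\Spec R$, where $R$ is a strictly henselian discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$. The subscript $0$ denotes the special fiber. If $T$ is smooth over $S$, then $T(k)$ is dense in $T_0$ and $T(S)\to T(k)$ is surjective \cite[2.2/13, 2.3/5]{BLR}.
\end{convention}

\section{The Esteves and Simpson Jacobians}\label{Sec: Review}

Let $X\to B$ be as in Theorem~\ref{Thm: A}, and let $C$ be a geometric fiber. A \emph{subcurve} of $C$ is a reduced union of irreducible components. Both constructions fix a degree $d$ and give each subcurve $Y$ a rational weight $q(Y)$, additive over components, with $q(C)=d+\chi(\calO_C)$. A line bundle $L$ of degree $d$ on $C$ is \emph{semi-stable} if
\begin{equation}\label{Eqn: Stability}
\chi(L|_Y)\ge q(Y)\qquad\text{for every subcurve }\emptyset\ne Y\subsetneq C.
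\end{equation}

In the Esteves case \cite[\S1.2]{Est}, the data are a vector bundle $\calE$ on $X$ of integral fiberwise slope and a section $\sigma$ through the smooth locus of $X\to B$. The weights are
\[
q(Y)=-\deg(\calE|_Y)/\operatorname{rank}\calE .
\]
A semi-stable $L$ is \emph{$\sigma$-quasi-stable} if \eqref{Eqn: Stability} is strict whenever $Y$ meets $\sigma$.

In the Simpson case, $d=0$ and the datum is a relatively ample line bundle $\calH$. The pure one-dimensional quotients of $L$ are the sheaves $L|_Y$, so slope semi-stability is \eqref{Eqn: Stability} for
\[
q(Y)=\chi(\calO_C)\deg(\calH|_Y)/\deg(\calH|_C).
\]
The bundle is \emph{stable} if all the inequalities are strict.

We say \emph{admissible} for $\sigma$-quasi-stable in the first case and for stable in the second. From the construction of the compactified Jacobians we need only the existence of their line bundle loci.

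\begin{fact}\label{Fact: Exists}
The subfunctor of $P^d$ given by line bundles that are admissible on all geometric fibers is represented by a separated algebraic space $J$ of finite type over $B$.
\end{fact}

For the Esteves case see \cite[Thm.~A]{Est}, which applies because $X$, being regular, is projective locally over $B$ \cite[Thm.~8.3.16]{Liu}. For the Simpson case see \cite[Thm.~1.21]{Sim} and \cite[Thm.~4.1]{Lan}. As in \cite{Kas}, in this case $B$ is understood to be of finite type over a universally Japanese ring, so that the moduli space is defined.

The space $J$ is smooth over $B$, because line bundles on curves deform without obstruction and admissibility concerns only geometric fibers. On an irreducible curve \eqref{Eqn: Stability} is vacuous, so $J_\eta=P^d_\eta$. In the Esteves case, twisting by $-d\sigma$ identifies this with the Jacobian $P^0_\eta$.

\section{The Main Theorem}\label{Sec: Main}

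We keep the hypotheses of Theorem~\ref{Thm: A}, and first take $B=S$. Let $C_1,\dots,C_n$ be the components of $X_0$. They are geometrically integral, since $k$ is separably closed and $X_0$ is geometrically reduced. So over any extension of $k$, admissibility can be tested on the subcurves of $X_0$. The $C_i$ are Cartier divisors on $X$, and we extend $q$ linearly to \emph{vertical} divisors $D=\sum a_iC_i$.

The pairing $C_i\cdot C_j=\deg\calO(C_i)|_{C_j}$ is symmetric, as for $i\neq j$ it equals $h^0(\calO_{C_i\cap C_j})$. Since $X_0=\sum C_i$ is principal, $X_0\cdot C_j=0$ for all $j$, and hence
\[
-D^2=\sum_{i<j}(C_i\cdot C_j)(a_i-a_j)^2 .
\]
As $X_0$ is connected, this quadratic form is positive definite on the lattice $\Lambda=(\bigoplus\mathbb{Z}C_i)/\mathbb{Z}X_0$.

\begin{lemma}\label{Lemma: Twist}
For every line bundle $L$ on $X$ of fiberwise degree $d$, there is a vertical divisor $D$ such that $L(-D)|_{X_0}$ is admissible.
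\end{lemma}

\begin{proof}
For an effective vertical divisor $D$, put $h(D)=\chi(L|_D)-q(D)$, where $\chi$ is computed with lengths of $R$-modules. For a subcurve $Y$, the exact sequence $0\to L(-D)|_Y\to L|_{D+Y}\to L|_D\to0$ gives
\begin{equation}\label{Eqn: Increment}
h(D+Y)-h(D)=\chi(L(-D)|_Y)-q(Y).
\end{equation}
By Riemann--Roch the right side is $h(Y)-D\cdot Y$. Hence $h(D)+\frac12D^2$ is linear in $D$, and it vanishes at $D=X_0$. So $h$ descends to $\Lambda$, where it is a positive definite quadratic form plus a linear form. It therefore attains its minimum, on a finite set of classes.

Let $D$ be an effective representative of such a class. Then \eqref{Eqn: Increment} is non-negative for all $Y$, which says that $L(-D)|_{X_0}$ is semi-stable. This settles the Simpson case.

In the Esteves case, let $C_1$ be the component containing $\sigma(0)$, and choose a minimizing class for which $\sum_i(a_1-a_i)$ is largest. Adding a subcurve $Y$ with $C_1\subset Y\subsetneq X_0$ increases this sum. So $D+Y$ is not minimizing, and \eqref{Eqn: Increment} is positive, as required.
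\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: A}]
Let $T$ be smooth over $B$ and let $\phi\colon T_\eta\to J_\eta$ be a morphism. We must extend $\phi$ to $T$.

Extensions are unique, so the problem is \'etale local on $T$, and we may take $T$ of finite type. As $J$ is finitely presented, an extension over the strict henselization of $B$ at a closed point spreads out to an \'etale neighborhood of that point. We may thus assume $B=S$; this base change keeps $X$ regular. Working locally on $T$ again, we may assume that $T_0$ is connected and non-empty.

By \ref{Conv: Sections}, there is a section $t\in T(S)$. The smooth locus of $X\to S$ meets $X_0$, so it has a section as well. Thus $X_K$ is geometrically integral and has a rational point, and so $\phi\in P(T_K)$ is the class of a line bundle on $X_{T_K}$ \cite[8.1/4]{BLR}. The scheme $X_T$ is smooth over $X$, hence regular, so this bundle extends to a line bundle $L$ on $X_T$.

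Apply Lemma~\ref{Lemma: Twist} to the restriction of $L$ along $t$, obtaining a vertical divisor $D$ on $X$. Put $M=L(-D\times_ST)$. For each subcurve $Y\subset X_0$, the function
\[
y\longmapsto\chi(M|_{Y\times y})
\]
is locally constant on $T_0$, hence constant. Since $M$ is admissible over $t(0)$, it is admissible over every point of $T_0$. Over $T_K$ it equals $L$. So $M$ defines a morphism $T\to J$ extending $\phi$.
\end{proof}

\begin{remark}
The proof does not require $X_\eta$ to be smooth, which is part of \cite[Hypothesis~A]{Kas}. It also applies to Simpson spaces of any degree $d$ in which semi-stable line bundles are stable, and shows that $J$ is then the N\'eron model of $P^d_\eta$.
\end{remark}

\section{The Axiomatic Version}\label{Sec: Axiomatic}

Now let $X\to S$ be any family of curves with $X_K$ smooth. The special fiber may be non-reduced, and there need not be a section. Let $A=P^0_K$ be the Jacobian. Let $\Sh\supset P^0$ be the \'etale sheafification of the functor sending $T$ to the set of isomorphism classes of $T$-flat, finitely presented sheaves on $X_T$ whose fibers are pure, of degree $0$, and free of rank $1$ at all generic points.

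The statement to be proved involves two group schemes, whose existence we take as known. The first is the N\'eron model $N$ of $A$ \cite[1.3/2]{BLR}, with identity component $N^{\mathrm o}$. The second is the quotient $\rho\colon P\to Q$ of $P$ by the closure of its identity section. It is a smooth separated $S$-group scheme with $Q_K=P_K$ \cite[Thm.~4.1.1, Prop.~8.0.1]{Ray}. The points that are torsion in the component group of their fiber form an open subgroup $Q^\tau$ with generic fiber $A$. We use $Q$ only in the last step, to identify $Q^\tau$ with $N$.

The first lemma is essentially \cite[Lemma~3.8]{Kas}, whose proof follows Altman and Kleiman. Here is a shorter argument.

\begin{lemma}\label{Lemma: Limit}
Suppose that the local rings of $X$ are factorial. Let $I$ be an $S$-flat coherent sheaf on $X$ with $I_K$ invertible and $I_0$ pure of dimension $1$. Then $I$ is invertible.
\end{lemma}

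\begin{proof}
Let $(\calO,\mathfrak m)$ be the local ring of $X$ at a closed point $x$; it has dimension $2$. By flatness $I_x\subset I_x[1/\pi]$, so $I_x$ is isomorphic to a non-zero ideal $\mathfrak a\subset\calO$. After dividing by the greatest common divisor of its generators, we may assume that $\calO/\mathfrak a$ has finite length. If $\mathfrak a\ne\calO$, choose $c\in\calO\setminus\mathfrak a$ with $\mathfrak mc\subset\mathfrak a$. Then $\pi c$ is a non-zero element of $\mathfrak a/\pi\mathfrak a$ killed by $\mathfrak m$, contradicting purity.
\end{proof}

Let $Z$ be a smooth $S$-scheme with generic fiber $A$, and let $s\in Z(S)$. Translation by $-s_K$ carries the tangent module $s^*\mathcal T_{Z/S}$ to an $R$-lattice
\[
\Gamma(Z,s)\subset\operatorname{Lie}A=H^1(X_K,\calO).
\]
The lattice $\Gamma(N,s)$ is independent of $s$, because $N$ is a group scheme. Subfunctors of $P$ behave in the same way.

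\begin{lemma}\label{Lemma: Lattice}
Let $J\subset P$ be a subfunctor represented by a smooth $S$-scheme with $J_K=A$. For every $s\in J(S)$, the lattice $\Gamma(J,s)$ is the image of $H=H^1(X,\calO_X)$.
\end{lemma}

\begin{proof}
For an $R$-algebra $R'$, the split exact sequence
\[
0\to\calO_{X_{R'}}\to\calO^*_{X_{R'[\epsilon]}}\to\calO^*_{X_{R'}}\to1\qquad(\epsilon^2=0)
\]
gives the usual identification of $\ker\bigl(P(R'[\epsilon])\to P(R')\bigr)$ with $H^1(X_{R'},\calO)$; see \cite[\S1]{LLR}. This module is $H\otimes R'$, as the fibers have dimension $1$.

Put $F=s^*\mathcal T_{J/S}$, so that $F\otimes R'$ is the set of lifts of $s_{R'}$ to $J(R'[\epsilon])$. Subtracting $s$ in $P$ gives a linear map $\theta\colon F\to H$. Since $J$ is a subfunctor of $P$, the map $\theta\otimes R'$ is injective for every $R'$. Also $\theta\otimes K$ is the translation isomorphism that defines $\Gamma(J,s)$. Given $x\in H$, we can therefore write $\pi^mx=\theta(v)$. Injectivity for $R'=R/\pi^m$ gives $v=\pi^mw$, so $x-\theta(w)$ is torsion. Hence $F$ and $H$ have the same image in $H\otimes K$.
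\end{proof}

\begin{theorem}[{\cite[Thm.~3.9]{Kas}}]\label{Thm: Axiomatic}
Suppose that $X_K$ is smooth and the local rings of $X$ are factorial. Let $\bar J\subset\Sh$ be a subfunctor with $\bar J_K=\Sh_K$ that satisfies the valuative criterion of properness. Suppose that $J=\bar J\cap P^0$ is a smooth $S$-scheme of finite presentation. Then:
\begin{enumerate}
\item the canonical morphism $u\colon J\to N$ is an open immersion, and its image contains $N(k)$;
\item $Q^\tau=N$, and this identification takes $\rho|_J$ to $u$;
\item $J=N$ if $k$ is algebraically closed, or if $J$ is invariant under the identity component $Q^{\mathrm o}=N^{\mathrm o}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin as in \cite{Kas}. By the valuative criterion, $J$ is separated and every point of $A(K)$ extends to $\bar J(S)$. \'Etale covers of $S$ split, so the extension is the class of a sheaf on $X$, which is invertible by Lemma~\ref{Lemma: Limit}. Thus $J(S)=A(K)=N(S)$. By \ref{Conv: Sections}, $u(J_0)$ contains $N(k)$ and is dense in $N_0$.

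As $J_0$ has finitely many components, some generic point of $J_0$ maps to a generic point of $N_0$. The local rings of $J$ and $N$ at these points are discrete valuation rings of the function field of $A$, and one dominates the other. So they are equal, and $u$ is \'etale at that point.

The non-\'etale locus of $u$ is the zero set of $\det(du)$ and lies in $J_0$. It is thus a union of connected components of the smooth scheme $J_0$, and we have just seen that it omits one. For $s\in J(S)$, the map $u$ is \'etale at $s(0)$ if and only if $\Gamma(J,s)=\Gamma(N,us)$. By Lemma~\ref{Lemma: Lattice}, this condition does not depend on $s$. Every component of $J_0$ meets a section, so $u$ is \'etale everywhere.

The diagonal of $u$ is a closed subscheme of the flat $S$-scheme $J\times_NJ$ containing the generic fiber, so it is all of $J\times_NJ$. Thus $u$ is an \'etale monomorphism, that is, an open immersion. This proves (1).

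Next, the translates $a+J$ with $a\in N^{\mathrm o}(S)$ cover $N$. Indeed, for $x\in N(\bar k)$ the set $x-J_{\bar k}$ is open and dense in $N_{\bar k}$. By \ref{Conv: Sections} it contains a point of $N^{\mathrm o}(k)$, and this point lifts to a section $a$. So $J=N$ if $J$ is invariant under $N^{\mathrm o}$. If $k$ is algebraically closed, then $J=N$ by (1).

It remains to prove (2). Each $a\in N^{\mathrm o}(S)$ lies in $J(S)$, so we have morphisms
\[
a+J\longrightarrow Q,\qquad z\longmapsto\rho(z-a)+\rho(a).
\]
On the generic fiber each is the inclusion $A\subset Q_K$. Since $Q$ is separated, they glue to a homomorphism $N\to Q$ extending $\rho|_J$. It lands in $Q^\tau$ because $N$ is of finite type. The mapping property gives a morphism $Q^\tau\to N$. The two are inverse on generic fibers, hence inverse.
\end{proof}

\end{document}
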